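\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[A Short Proof of Hill's Centralizer Theorem]{A Short Proof of Hill's Centralizer Theorem for Rank-1 Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill proved that a rank-1 homeomorphism of a Polish space with a non-repeating tower representation commutes with no homeomorphisms other than its own powers. We give a short, self-contained proof, which needs no recognizability lemma, no Baire category argument and no compactness.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathrm{Aut}(X,\mu)$ for the automorphism group of a standard probability space, with its weak topology. The centralizers of its rank-1 elements were determined by King \cite{King}.

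\begin{theorem}[King, 1986]
Every element of $\mathrm{Aut}(X,\mu)$ that commutes with a rank-1 transformation $T$ is a weak limit of powers of $T$.
\end{theorem}

In general the limits cannot be dispensed with, since a rigid rank-1 transformation has uncountable centralizer. Hill \cite{Hill} found that the topological situation is different. He defined rank-1 homeomorphisms of Polish spaces and showed that, under an aperiodicity assumption, the centralizer consists of the powers alone. Gao and Hill \cite{GaoHill} obtained this again for rank-1 subshifts, as a corollary of their description of all isomorphisms between such systems. Danilenko \cite{Danilenko} derived an analogue for $(C,F)$-actions of linearly ordered abelian groups from a general isomorphism criterion. These two later treatments concern compact and locally compact spaces, respectively. Hill's theorem also covers spaces such as Baire space.

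We give a short proof of the theorem in its full generality. Let $f$ be rank-1, with tower bases $B_0 \supseteq B_1 \supseteq \cdots$, and let $g$ commute with $f$. The proof in \cite{Hill} reconstructs $g(x)$ for a comeager set of points $x$. For this it develops a recognizability result for the tower words, a theory of interior points, a bijection between the return times of $x$ and those of $g(x)$, and an analysis of the gaps between returns along congruence classes.

All four steps can be omitted, because much less than a reconstruction of $g(x)$ is needed. It is enough to find, for each $n$, \emph{one} point of $B_n$ that $g$ sends to within a bounded number of steps of $B_n$ (Proposition~\ref{prop:criterion}). If the return times to $B_0$ are unbounded, a point that ends a long absence from $B_0$ will do. If they are bounded, any point of $B_n$ will do.

Several ingredients come from \cite{Hill}. These are Proposition~\ref{prop:open}, which is a weak form of his Proposition~3.2, the reduction in Section~\ref{sec:reduction}, the idea of separating a bounded from an unbounded case, and the comparison of two return times in the Claim below, which adapts the bounded case of his Lemma~4.5. Our unbounded case is a finite version of a familiar argument for subshifts, in which an automorphism is pinned down by its action on asymptotic points (compare \cite{DDMP}). For a rank-1 subshift the relevant point is $\cdots 111W_\infty$, which appears in \cite{GaoHill}; in our setting no such point need exist. No result from these papers is assumed below.

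\section{Preliminaries}

We recall the definition from \cite{Hill}. Given a homeomorphism $f$ of $X$, sets $B_n \subseteq X$ and positive integers $h_n$, put
$$T_n = \bigcup_{0 \leq i < h_n} f^i(B_n), \qquad L_n = X \setminus T_n.$$
The sets $f^i(B_n)$ with $0 \leq i < h_n$ are the \emph{levels} of the tower $T_n$.

\begin{definition}
A homeomorphism $f$ of a Polish space $X$ is \emph{rank-1}, with \emph{tower representation} $(\{B_n\},\{h_n\})$, if $B_0 \supsetneq B_1 \supsetneq \cdots$ are clopen, $0 < h_0 < h_1 < \cdots$, and:
\begin{enumerate}
\item the $h_n$ levels of $T_n$ are pairwise disjoint;
\item $T_n \subseteq T_{n+1}$;
\item a level of $T_{n+1}$ that meets a level of $T_n$ is contained in it;
\item $f^{h_{n+1}-1}(B_{n+1}) \subseteq f^{h_n-1}(B_n)$;
\item the sets $f^i(B_n)$ and $f^i(L_n)$, for $i \in \Z$ and $n \in \N$, form a basis for $X$.
\end{enumerate}
\end{definition}

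We use three elementary consequences. The first restates (1), and the second follows from (2).

\begin{fact}\label{fact:apart}
If $f^i(x), f^j(x) \in B_n$ and $|i-j| < h_n$, then $i=j$.
\end{fact}

\begin{fact}\label{fact:cover}
If $x \in B_0$ and $n \in \N$, then $f^{-e}(x) \in B_n$ for some $0 \leq e < h_n$.
\end{fact}

\begin{fact}\label{fact:refine}
If $m \leq n$, a level of $T_n$ that meets a level of $T_m$ is contained in it.
\end{fact}

For the third, note that a point common to the two levels lies in a level of every intermediate tower, by (2). These levels are nested, by (3).

Let $\chi \colon X \to \{0,1\}$ be the indicator function of $L_0$. By Fact~\ref{fact:refine}, $\chi$ is constant on each level of each tower. So the word
$$W_n = \chi(x)\,\chi(f(x)) \cdots \chi(f^{h_n-1}(x))$$
is the same for all $x \in B_n$. Since $B_{n+1} \subseteq B_n$, the words $W_n$ are initial segments of a single infinite word $W_\infty$. The tower representation is \emph{non-repeating} if $W_\infty$ is not periodic.

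\begin{theorem}[Hill]\label{thm}
Suppose a rank-1 homeomorphism $f$ of a Polish space $X$ has a non-repeating tower representation. Then every homeomorphism of $X$ commuting with $f$ is an integral power of $f$.
\end{theorem}

\section{Initial Analysis}

From now on, $f$ has a fixed non-repeating tower representation and $g$ is a homeomorphism of $X$ commuting with $f$.

\begin{proposition}\label{prop:open}
Each nonempty open set contains $f^i(B_n)$ for some $i \in \Z$ and $n \in \N$.
\end{proposition}

\begin{proof}
By (5), we need only show that each $L_m$ contains a level of some tower. If $L_m$ contains none, then $T_n \subseteq T_m$ for all $n \geq m$, by Fact~\ref{fact:refine}. So for $x \in B_n \subseteq B_m$, the points $x, f(x), \dots, f^{h_n-1}(x)$ all lie in $T_m$. By (1), an orbit that stays in $T_m$ can pass from the top level only to the bottom one, so these points run through the levels of $T_m$ cyclically. Hence every $W_n$ is an initial segment of $W_mW_mW_m\cdots$, and $W_\infty$ is periodic, a contradiction.
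\end{proof}

The next proposition is the source of the simplification.

\begin{proposition}\label{prop:criterion}
Suppose there is a constant $C$ such that, for all large $n$, the set $g(B_n)$ meets $f^d(B_n)$ for some $|d| \leq C$. Then $g$ is a power of $f$.
\end{proposition}

\begin{proof}
Some one value of $d$ works for infinitely many $n$, and hence for all $n$, because the $B_n$ decrease. Put $u = f^{-d}g$. Then $u(B_n)$ meets $B_n$, and so $u(f^i(B_n))$ meets $f^i(B_n)$, for all $i$ and $n$. By Proposition~\ref{prop:open}, $u(U)$ meets $U$ for every nonempty open set $U$. But a point moved by $u$ would have an open neighborhood disjoint from its image. Thus $u$ is the identity.
\end{proof}

\section{Further Analysis}

\subsection{A Reduction}\label{sec:reduction}

For any $p \in \N$, Proposition~\ref{prop:open} applied to $g^{-1}(B_p)$ gives $j \in \Z$ and $q \in \N$ with
\begin{equation}\label{eq:reduction}
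gf^j(B_q) \subseteq B_p. \tag{$*$}
\end{equation}
Since the bases decrease, we may take $q \geq p$.

Say that \emph{returns are bounded by $M$} if for every $x \in B_0$ there is $1 \leq s \leq M$ with $f^{-s}(x) \in B_0$. If there is no such $M$, say that \emph{returns are unbounded}.

\subsection{Unbounded Returns}

For $x \in X$, let $Z(x) = \{i \in \Z : f^i(x) \in B_0\}$. Since $B_n \subseteq B_0$, Fact~\ref{fact:cover} shows that a long absence from $B_0$ can end only in $B_n$:

\begin{fact}\label{fact:gap}
If $v \in Z(x)$ and $Z(x)$ misses $[v-h_n, v)$, then $f^v(x) \in B_n$.
\end{fact}

\begin{lemma}\label{lem:unbounded}
If returns are unbounded, then $g$ is a power of $f$.
\end{lemma}

\begin{proof}
Take $j$ and $q$ as in \eqref{eq:reduction}, with $p=0$. If $i \in Z(x)$, then $f^{i-e}(x) \in B_q$ for some $0 \leq e < h_q$, and so $i-e+j \in Z(g(x))$. The same reasoning applies to $g^{-1}$. Hence there is an integer $C \geq 0$ such that, for all $x$, every element of either of the sets $Z(x)$ and $Z(g(x))$ is within $C$ of an element of the other.

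Given $n$, choose $x \in B_0$ such that $Z(x)$ misses $[-h_n-2C, 0)$. Then $Z(g(x))$ misses $[-h_n-C, -C)$ and meets $[-C,C]$. Let $v$ be its least element in $[-C,C]$, so that $Z(g(x))$ misses $[v-h_n,v)$. By Fact~\ref{fact:gap}, both $x$ and $f^v(g(x))$ lie in $B_n$. Thus $g(B_n)$ meets $f^{-v}(B_n)$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Bounded Returns}

Suppose that returns are bounded by $M$. For $x \in B_n$, let $\tau_n(x)$ be the least $t>0$ with $f^{-t}(x) \in B_n$. By Facts~\ref{fact:apart} and~\ref{fact:cover}, it exists and satisfies
$$h_n \leq \tau_n(x) < h_n + M.$$

Call the sequence $w(x) = (\chi(f^{-i}(x)))_{i \geq 0}$ the \emph{past} of $x$. For any $n$, the past is determined by the set of times $i \leq 0$ at which $f^i(x) \in B_n$, because $T_0$ is a union of levels of $T_n$.

\begin{fact}\label{fact:past}
If returns are bounded and $x \in B_0$, then $w(x)$ is not periodic.
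\end{fact}

Indeed, the backward orbit of $x$ visits $B_0$ infinitely often, and so by Fact~\ref{fact:cover} it visits every $B_n$ infinitely often. Thus $w(x)$ contains every $W_n$ written backwards, and a period of $w(x)$ would be a period of $W_\infty$.

\begin{lemma}\label{lem:bounded}
If returns are bounded, then $g$ is a power of $f$.
\end{lemma}

\begin{proof}
Choose $p$ with $h_p \geq M$, and take $j$ and $q \geq p$ as in \eqref{eq:reduction}. Replacing $g$ by $gf^j$, we may assume that $g(B_q) \subseteq B_p$.

\begin{claim}
Let $n \geq q$ and $0 \leq d < h_n$. If $x$ and $y = f^{-d}(g(x))$ both lie in $B_n$, then $w(x) = w(y)$.
\end{claim}

To see this, put $a = \tau_n(x)$ and $b = \tau_n(y)$. The level $f^d(B_n)$ meets $B_p$ at $g(x)$, so it is contained in $B_p$ by Fact~\ref{fact:refine}. Therefore
\begin{align*}
f^{-a}(g(x)) &= g(f^{-a}(x)) \in g(B_n) \subseteq B_p,\\
f^{-b}(g(x)) &= f^d(f^{-b}(y)) \in f^d(B_n) \subseteq B_p.
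\end{align*}
Since $|a-b| < M \leq h_p$, Fact~\ref{fact:apart} gives $a=b$. Now $f^{-a}(x)$ and $f^{-a}(y)$ satisfy the hypothesis of the Claim, with the same $d$. By induction, the backward orbits of $x$ and $y$ visit $B_n$ at exactly the same times. This proves the Claim.

Now let $n \geq q$ and pick any $x \in B_n \subseteq B_q$. Since $g(x) \in B_0$, Fact~\ref{fact:cover} gives $0 \leq d < h_n$ and $0 \leq d' < h_q$ with $g(x) \in f^d(B_n) \cap f^{d'}(B_q)$. Applying the Claim at stage $n$ and at stage $q$, we get
$$w(f^{-d}(g(x))) = w(x) = w(f^{-d'}(g(x))).$$
One of the two outer sequences is obtained from the other by deleting its first $|d-d'|$ terms. As $w(x)$ is not periodic, by Fact~\ref{fact:past}, we must have $d = d'$. Thus $g(B_n)$ meets $f^d(B_n)$ with $0 \leq d < h_q$, and Proposition~\ref{prop:criterion} applies with $C = h_q$.
\end{proof}

\section{Proof of the Main Theorem}

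\begin{proof}[Proof of Theorem~\ref{thm}]
Let $g$ be a homeomorphism commuting with $f$. It is a power of $f$ by Lemma~\ref{lem:unbounded} if returns are unbounded, and by Lemma~\ref{lem:bounded} if they are bounded.
\end{proof}

The argument never used condition (4), and it used condition (5) only to prove Proposition~\ref{prop:open}. The only property of $X$ needed was that it is Hausdorff. So the theorem holds on any Hausdorff space, with (4) omitted and (5) replaced by the conclusion of that proposition.

\begin{thebibliography}{9}

\bibitem{Danilenko}
A.~I. Danilenko, \emph{Rank-one actions, their $(C,F)$-models and constructions with bounded parameters}, J. Anal. Math. \textbf{139} (2019); arXiv:1610.09851.

\bibitem{DDMP}
S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 64--95.

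\bibitem{GaoHill}
S.~Gao and A.~Hill, \emph{Topological isomorphism for rank-1 systems}, J. Anal. Math. \textbf{128} (2016); arXiv:1207.4527.

\bibitem{Hill}
A.~Hill, \emph{Centralizers of rank-1 homeomorphisms}, arXiv:1202.2066 (2012).

\bibitem{King}
J.~King, \emph{The commutant is the weak closure of the powers, for rank-1 transformations}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 363--384.

\end{thebibliography}

\end{document}
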